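\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\nul}{Null}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Gromov--Hausdorff Convergence\\ for Noncollapsed K\"ahler--Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
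\maketitle

\begin{abstract}
Li and Zhang proved that a compact volume-noncollapsed K\"ahler--Ricci flow has a unique Gromov--Hausdorff limit at its first singular time. The limit is the time-zero slice of the spacetime completion, and its regular part is the complement of the null locus. We give a short proof of this theorem that uses neither the structure theory of Ricci flow limit spaces nor a Type~I scalar curvature bound.

The proof rests on the existence of a finite set, disjoint from the null locus, which is an $\ep$-net in every time slice. This requires a lower bound for the volume of balls. We derive that bound directly from Yau's theorem and the exponential integrability of K\"ahler potentials, without Green's functions or $L^\infty$ estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

When a Ricci flow becomes singular, one would like to attach a metric space to the singular time. Compactness arguments give limits along sequences of times. Showing that these limits agree requires a comparison of distances at different times, and the flow equation gives no uniform comparison where the curvature blows up. The purpose of this paper is to show that, for noncollapsed K\"ahler--Ricci flows, it is enough to compare distances between finitely many points at which the curvature stays bounded.

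\medskip
\noindent\textbf{The limit at the singular time.}

Let $X$ be a compact connected complex manifold of dimension $n$. Let $(\omega_t)_{t\in[-1,0)}$ be K\"ahler forms solving $\partial_t\omega_t=-\Ric(\omega_t)$, with first singular time $0$. Write $\alpha=\lim_{t\nearrow0}[\omega_t]$. Our standing assumption is
\begin{equation}\label{eq:noncollapsed}
  \lim_{t\nearrow0}\int_X\omega_t^n=\int_X\alpha^n>0.
\end{equation}
The null locus $\nul(\alpha)$ is the union of all irreducible subvarieties $V$ of positive dimension with $\int_V\alpha^{\dim V}=0$. On $X^\circ:=X\setminus\nul(\alpha)$ the flow converges locally smoothly to a K\"ahler form $\omega_0$, by a theorem of Collins--Tosatti \cite{CT}. We write $d_t$ for the distance of $\omega_t$ on $X$, and $d_{\omega_0}$ for the Riemannian distance of $\omega_0$ on $X^\circ$.

Fang--Li \cite{FL} complete the spacetime of the flow with respect to a distance built from conjugate heat kernels. The added points form a metric space $(Z_0,d^Z_0)$, which has a regular part $Z_0^{\reg}$. The definitions are recalled in Section~\ref{sec:slice}. We give a new proof of the following result \cite[Theorem~1.1]{LZ}.

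\begin{theorem}[Li--Zhang]\label{thm:main}
Under assumption \eqref{eq:noncollapsed}, the following hold.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The space $(Z_0,d^Z_0)$ is compact, and
\[
  (X,d_t)\xrightarrow[t\nearrow0]{\mathrm{Gromov\text{--}Hausdorff}}(Z_0,d^Z_0).
\]
In particular, for every limit $(X_{\GH},d_{\GH})$ of $(X,d_{t_j})$ with $t_j\nearrow0$, there is a surjective isometry $h:(Z_0,d^Z_0)\to(X_{\GH},d_{\GH})$.
\item For $x\in X^\circ$, the limit $\Phi(x):=\lim_{t\nearrow0}(x,t)$ exists in the spacetime completion. The map $\Phi$ is a $1$-Lipschitz bijection from $(X^\circ,d_{\omega_0})$ onto $(Z_0^{\reg},d^Z_0)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Earlier proofs.}

Li--Zhang embed $Z_0$ into an arbitrary sequential limit and then prove that the embedding is onto. The same strategy was used in dimension three in \cite{Li}. Their surjectivity argument has two substantial inputs. One is the volume lower bound for balls in \cite{GPSSa,GPSSb,GPSSc,GT,Vu}. The other is a volume estimate for the set of points with small curvature radius \cite[Theorem~1.12(b)]{FL}, which belongs to the structure theory begun by Bamler \cite{BamS}.

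Two further proofs of the convergence have since appeared. Both start from the Type~I scalar curvature estimate of Jian--Song \cite{JSI}. L.~Zhang and Z.~Zhang \cite{ZZ} combine it with Gaussian heat kernel bounds, Wasserstein monotonicity and the volume lower bound. They obtain uniform convergence of $d_t$ on $X\times X$. Jian--Song \cite{JSII} also use the transcendental base-point-free theorem of Hacon--Xie. They include the collapsing case and identify the topology of the limit; see also \cite[Theorem~A.1]{LZb}. These additional conclusions are not treated here.

\medskip
\noindent\textbf{The present proof.}

Apart from standard facts and the definition of $Z_0$, we use three results: Yau's theorem, the H\"ormander--Tian inequality, and the Collins--Tosatti theorem that defines $\omega_0$. In particular, we prove the volume lower bound instead of quoting it.

\begin{theorem}[Volume noncollapsing]\label{thm:volume}
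Let $(X^n,\omega_X)$ be a compact connected K\"ahler manifold, and let $A,\ep>0$. There exists $c>0$ with the following property. Suppose that a K\"ahler form $\omega$ is cohomologous to a smooth closed real $(1,1)$-form $\theta\le A\omega_X$, and that its normalized volume measure $m:=\omega^n/\int_X\omega^n$ satisfies $m\le A\omega_X^n$. Then
\[
  m\bigl(B_\omega(x,r)\bigr)\ge c\,r^{2n+\ep}
  \qquad\text{for all }x\in X,\ r\in(0,1].
\]
\end{theorem}

The estimate itself is known; see \cite{GPSSc,GT,Vu}, and \cite{ZhY} for optimal exponents under an entropy bound. The arguments originating in \cite{GPSSa} pass through $L^\infty$ estimates for Monge--Amp\`ere equations and bounds for the Green's function. Ours solves one auxiliary equation and integrates by parts once.

Theorem~\ref{thm:main}(1) then follows in three steps.
\begin{enumerate}[label=(\roman*)]
\item The volume forms of the flow are bounded above, so a thin neighborhood of the null locus has small volume at all times. It therefore contains no ball of a given radius. This produces a finite set $P\subset X^\circ$ which is an $\ep$-net of $(X,d_t)$ for every $t$.
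\item The maximum principle gives $d_t(p,q)\to d^Z_0(\Phi(p),\Phi(q))$ for $p,q\in X^\circ$.
\item Every conjugate heat kernel measure gives mass at least $1/\#P$ to one of the balls of the net. A variance bound forces it to concentrate near that ball. Hence $\Phi(P)$ is an $\ep$-net of $Z_0$.
\end{enumerate}
The spaces $(X,d_t)$ and $Z_0$ are thus approximated by the same finite set, with nearly the same distances.

Several ideas come from earlier work. The map $\Phi$, the use of a volume lower bound to find good points in every ball, and the proof of part (2) are taken from \cite{LZ}, whose null locus argument goes back to \cite{CT}. Volume lower bounds are also combined with local smooth convergence in the study of immortal flows \cite{LTZ}. Wasserstein monotonicity is due to McCann--Topping \cite{MT}; see also \cite[Lemma~2.7]{BamH}. The variance bound is a special case of the Poincar\'e inequality of Hein--Naber \cite{HN}, and step (iii) is a substitute for Bamler's $H$-centers \cite{BamH}. The auxiliary Monge--Amp\`ere equation follows the method of \cite{GPT}, which was applied to the volume of balls in \cite{GS,GPSSa}. Comparing the volumes at radii $r$ and $r/2$ is a classical device; see \cite{Car}.

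\medskip
\noindent\textbf{Organization of the paper.}

Section~\ref{sec:volume} proves Theorem~\ref{thm:volume} and constructs the nets. Section~\ref{sec:slice} defines $Z_0$ and $\Phi$ and proves the facts about them that we need. Section~\ref{sec:limit} proves Theorem~\ref{thm:main}.

\section{Volume Noncollapsing and Finite Nets}\label{sec:volume}

\subsection{Conventions and quoted results}

To a K\"ahler form $\omega$ we associate the Riemannian metric $g=2\omega(\cdot,J\cdot)$. Its Laplace--Beltrami operator is $\Delta=\tr_\omega\ddb$, and the metrics $g_t$ of the flow satisfy $\partial_tg_t=-2\Ric(g_t)$. Open balls for $d_t$ are denoted by $B_t(x,r)$.

We use the following three results. In the first two, $(X,\omega)$ is any compact connected K\"ahler manifold of dimension $n$.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Yau \cite{Yau}.} If $F>0$ is smooth and $\int_XF\omega^n=\int_X\omega^n$, then there is a smooth function $\psi$ with $\omega+\ddb\psi>0$ and $(\omega+\ddb\psi)^n=F\omega^n$.

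\item \emph{H\"ormander--Tian \cite[Proposition~2.1]{Tian}.} There are $a,C>0$, depending on $(X,\omega)$, such that $\int_Xe^{-a\varphi}\omega^n\le C$ for every smooth $\varphi$ with $\omega+\ddb\varphi\ge0$ and $\sup_X\varphi=0$.

\item \emph{Collins--Tosatti \cite[Theorems~1.1, 1.5 and 4.1]{CT}.} For a flow satisfying \eqref{eq:noncollapsed}, the set $\nul(\alpha)$ is a proper closed analytic subset of $X$, and $\omega_t$ converges in $C^\infty_{\mathrm{loc}}(X^\circ)$ to a K\"ahler form $\omega_0$.
\end{enumerate}

By (C), for each compact $K\subset X^\circ$ there is a constant $C_K$ such that
\begin{equation}\label{eq:local}
  C_K^{-1}g_{-1}\le g_t\le C_Kg_{-1},\qquad |\Rm|\le C_K
  \qquad\text{on }K\times[-1,0).
\end{equation}

\subsection{The volume estimate}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The constants $a,c,C$ below depend only on $(X,\omega_X)$, $A$ and $\ep$. Balls, gradients and Laplacians refer to $\omega$.

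\smallskip
\noindent\emph{Step 1: choice of the radius.}
Fix $x$, and put $\beta=2n+\ep$ and $v(r)=m(B(x,r))$. Since $\omega$ is smooth and $\beta>2n$, the ratio $v(r)/r^\beta$ tends to infinity as $r\to0$. It therefore attains a minimum over the radii $1,\frac12,\frac14,\dots$. Let $r$ be a minimizing radius and write $v=v(r)$. Then
\begin{equation}\label{eq:doubling}
  v(r/2)\ge2^{-\beta}v.
\end{equation}
It suffices to prove $v\ge cr^\beta$ for this one radius. Minimality then gives the same bound at every dyadic radius, and monotonicity of $v(\cdot)$ gives it on $(0,1]$ with constant $2^{-\beta}c$. As $r\le1$, we may assume that $v\le2^{-n-1}$.

\smallskip
\noindent\emph{Step 2: a function with large Laplacian on the ball.}
Choose a smooth $\eta:X\to[0,1]$, supported in $B(x,r)$ and equal to $1$ on $B(x,3r/4)$. Set $F=\eta/(2v)+b$, where the constant $b$ is determined by $\int_XF\dd m=1$. Since $\int_X\eta\dd m\le v$, we have $b\ge\frac12$, so $F>0$.

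Let $\psi$ be given by (A). The arithmetic--geometric mean inequality yields $n+\Delta\psi\ge nF^{1/n}$. On $B(x,3r/4)$ we have $F^{1/n}\ge(2v)^{-1/n}\ge2$, and hence
\begin{equation}\label{eq:laplace}
  \Delta\psi\ge\frac n2(2v)^{-1/n}\ge\frac14v^{-1/n}
  \qquad\text{on }B(x,3r/4).
\end{equation}

Write $\omega=\theta+\ddb\varphi$ with $\sup_X\varphi=0$. Add a constant to $\psi$ so that $\varphi':=\varphi+\psi$ also has supremum $0$. Both $\theta+\ddb\varphi$ and $\theta+\ddb\varphi'$ are positive, and $\theta\le A\omega_X$. Thus (B), for the K\"ahler form $A\omega_X$, applies to $\varphi$ and to $\varphi'$. Since $|\psi|\le\max\{-\varphi,-\varphi'\}$ and $m\le A\omega_X^n$, we obtain
\begin{equation}\label{eq:exp}
  \int_Xe^{a|\psi|}\dd m\le A\int_X\bigl(e^{-a\varphi}+e^{-a\varphi'}\bigr)\omega_X^n\le C.
\end{equation}

\smallskip
\noindent\emph{Step 3: integration by parts.}
Set
\[
  \delta=\frac1{2n}-\frac1\beta\in\Bigl(0,\frac12\Bigr),\qquad u=e^{a\delta\psi}.
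\]
Then $a\delta\,u\,\Delta\psi=\Delta u-|\nabla u|^2/u$. Let $\chi$ be a $(4/r)$-Lipschitz function that equals $1$ on $B(x,r/2)$ and vanishes outside $B(x,3r/4)$. We have
\[
  a\delta\int_X\chi^2u\,\Delta\psi\dd m
  =\int_X\Bigl(-2\chi\langle\nabla\chi,\nabla u\rangle-\chi^2\frac{|\nabla u|^2}{u}\Bigr)\dd m
  \le\int_Xu\,|\nabla\chi|^2\dd m.
\]
Together with \eqref{eq:laplace}, this gives
\begin{equation}\label{eq:caccioppoli}
  v^{-1/n}\int_{B(x,r/2)}u\dd m\le Cr^{-2}\int_{B(x,r)}u\dd m.
\end{equation}

By \eqref{eq:exp}, the integrals of $u^{1/\delta}$ and $u^{-1/\delta}$ are bounded by $C$. H\"older's inequality therefore gives
\[
  \int_{B(x,r)}u\dd m\le\Bigl(\int_Xu^{1/\delta}\dd m\Bigr)^{\delta}v^{1-\delta}\le Cv^{1-\delta}
\]
and
\[
  v(r/2)^{1+\delta}\le\Bigl(\int_Xu^{-1/\delta}\dd m\Bigr)^{\delta}\int_{B(x,r/2)}u\dd m
  \le C\int_{B(x,r/2)}u\dd m.
\]
Inserting these two bounds and \eqref{eq:doubling} into \eqref{eq:caccioppoli}, we find
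\[
  r^2\le Cv^{\frac1n-2\delta}=Cv^{2/\beta}.
\]
This is the required inequality $v\ge cr^\beta$.
\end{proof}

\subsection{One net for all time slices}

\begin{proposition}\label{prop:net}
For every $\ep>0$ there is a finite set $P\subset X^\circ$ such that
\begin{equation}\label{eq:net}
  X=\bigcup_{p\in P}B_t(p,\ep)\qquad\text{for all }t\in[-1,0).
\end{equation}
In particular, $\diam(X,d_t)$ is bounded independently of $t$.
\end{proposition}

\begin{proof}
The scalar curvature $R$ is bounded below by the maximum principle, and $\partial_t\omega_t^n=-R\,\omega_t^n$. Hence $\omega_t^n\le C\omega_{-1}^n$. By \eqref{eq:noncollapsed}, the measures $m_t=\omega_t^n/\int_X\omega_t^n$ satisfy $m_t\le A\omega_{-1}^n$ for a fixed $A$. Moreover, $\omega_t$ is cohomologous to $\omega_{-1}-(t+1)\Ric(\omega_{-1})$, which is at most $A\omega_{-1}$ after enlarging $A$. Theorem~\ref{thm:volume} thus provides $\kappa>0$ such that
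\[
  m_t\bigl(B_t(x,\ep/2)\bigr)\ge\kappa\qquad\text{for all $x$ and $t$}.
\]

By (C), the null locus has measure zero. We can therefore choose a compact set $K\subset X^\circ$ with $A\int_{X\setminus K}\omega_{-1}^n<\kappa$. Then every ball $B_t(x,\ep/2)$ meets $K$. By \eqref{eq:local}, each $p\in K$ has a neighborhood that lies in $B_t(p,\ep/2)$ for all $t$. Finitely many of these neighborhoods cover $K$, and the corresponding points $p$ form the set $P$.

Since $X$ is connected, \eqref{eq:net} implies $\diam(X,d_t)\le2\ep\,\#P$.
\end{proof}

\section{The Time-Zero Slice \texorpdfstring{$(Z_0,d^Z_0)$}{Z0}}\label{sec:slice}

The lemmas in this section are known; compare \cite{MT,HN,BamH,FL,LZ}. We include their short proofs so that only definitions are needed from \cite{FL}.

\subsection{Conjugate heat kernel measures}

Let $x^*=(x,t)$ and $-1\le s\le t$. The conjugate heat kernel measure $\nu_{x^*;s}$ is the probability measure on $X$ such that
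\[
  u(x,t)=\int_Xu(\cdot,s)\dd\nu_{x^*;s}
\]
for every solution of $(\partial_t-\Delta_{g_t})u=0$ on $X\times[s,t]$. In particular, $\nu_{x^*;t}=\delta_x$. We denote the $W_1$-distance of $(X,d_s)$ by $W^s$. By Kantorovich duality, $W^s(\mu,\nu)$ is the supremum of $\int f\dd\mu-\int f\dd\nu$ over all $f$ that are $1$-Lipschitz for $d_s$. Note that
\[
  W^s(\delta_x,\delta_y)=d_s(x,y),\qquad W^s(\delta_x,\nu)=\int_Xd_s(x,\cdot)\dd\nu.
\]

\begin{lemma}\label{lem:heat}
The function $s\mapsto W^s(\nu_{x^*;s},\nu_{y^*;s})$ is nondecreasing. If $x^*=(x,t)$ and $f$ is $1$-Lipschitz for $d_s$, then
\begin{equation}\label{eq:variance}
  \int_X(f-\bar f)^2\dd\nu_{x^*;s}\le2(t-s),
  \qquad\text{where }\bar f=\int_Xf\dd\nu_{x^*;s}.
\end{equation}
\end{lemma}

\begin{proof}
By approximation it suffices to consider smooth $f$ with $|\nabla f|_{g_s}\le1$. Let $u$ solve the heat equation with $u(\cdot,s)=f$. Along a Ricci flow, $(\partial_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2$, so $|\nabla u|\le1$ at all later times. For $s\le s'\le t$ we have $\int f\dd\nu_{x^*;s}=\int u(\cdot,s')\dd\nu_{x^*;s'}$, and likewise for $y^*$. The monotonicity follows by duality.

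Next, $(\partial_t-\Delta)\bigl(u^2+2(t-s)\bigr)=2-2|\nabla u|^2\ge0$. The maximum principle gives $\int f^2\dd\nu_{x^*;s}\le u(x,t)^2+2(t-s)$, which is \eqref{eq:variance}.
\end{proof}

\subsection{The spacetime completion}

For $x^*=(x,t)$ and $y^*=(y,t')$ with $-0.99\le t'\le t<0$, the spacetime distance of \cite[Definition~3.2]{FL} is
\begin{equation}\label{eq:dstar}
  d^*(x^*,y^*)=\inf_{-0.99\le\tau\le t'}\max\bigl\{\sqrt{t-\tau},\ W^\tau(\nu_{x^*;\tau},\nu_{y^*;\tau})\bigr\}.
\end{equation}
Let $(Z,d_Z)$ be the completion of $(X\times[-0.98,0),d^*)$. Since $t-t'\le d^*(x^*,y^*)^2$, the time function extends continuously to $Z$. Its zero set is $Z_0$.

If $d^*(x^*,y^*)<\rho$, then some $\tau>t-\rho^2$ in \eqref{eq:dstar} satisfies $W^\tau(\nu_{x^*;\tau},\nu_{y^*;\tau})<\rho$. By Lemma~\ref{lem:heat},
\begin{equation}\label{eq:continuity}
  W^s(\nu_{x^*;s},\nu_{y^*;s})<\rho\qquad\text{for }-1\le s\le t-\rho^2.
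\end{equation}
Consequently, if $x_j^*\to z\in Z_0$ and $s<0$ is fixed, the measures $\nu_{x_j^*;s}$ converge in $W^s$ to a probability measure that depends only on $z$ and $s$. This is the conjugate heat kernel measure $\nu_{z;s}$, and by \eqref{eq:continuity} it is $d_Z$-continuous in $z\in Z_0$. Both assertions of Lemma~\ref{lem:heat} pass to the limit, so they hold for points of $Z_0$, with $t=0$. The distance on $Z_0$ is
\[
  d^Z_0(z,w):=\lim_{s\nearrow0}W^s(\nu_{z;s},\nu_{w;s})=\sup_{s<0}W^s(\nu_{z;s},\nu_{w;s}).
\]
It is finite by the diameter bound in Proposition~\ref{prop:net}.

A point $z\in Z_0$ belongs to $Z_0^{\reg}$ if it is the limit of points $(x_j,t_j)$ whose curvature radii are bounded below by a positive constant \cite[Definition~5.1]{FL}. The curvature radius at $(x,t)$ is the supremum of all $r$ such that $|\Rm|\le r^{-2}$ on $B_t(x,r)$ at all times of the flow in $[t-r^2,t+r^2]$. Our argument is the same whether this radius is computed in the full flow or in flows stopped shortly before time zero.

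\begin{lemma}\label{lem:complete}
$(Z_0,d^Z_0)$ is a complete metric space.
\end{lemma}

\begin{proof}
Fix $\tau$ in \eqref{eq:dstar} and pass to the limit. This gives $d_Z(z,w)\le\max\{\sqrt{|\tau|},d^Z_0(z,w)\}$ for $z,w\in Z_0$. Letting $\tau\nearrow0$ yields $d_Z\le d^Z_0$, so $d^Z_0$ separates points. Symmetry and the triangle inequality are inherited from $W^s$.

A $d^Z_0$-Cauchy sequence $z_j$ is therefore $d_Z$-Cauchy, and has a $d_Z$-limit $z\in Z_0$. For every $s<0$,
\[
  W^s(\nu_{z_i;s},\nu_{z;s})=\lim_{j\to\infty}W^s(\nu_{z_i;s},\nu_{z_j;s})\le\sup_{j\ge i}d^Z_0(z_i,z_j).
\]
Taking the supremum over $s$ shows that $d^Z_0(z_i,z)\to0$.
\end{proof}

\subsection{Construction of the map \texorpdfstring{$\Phi$}{Phi}}

\begin{lemma}\label{lem:worldline}
For $x\in X^\circ$, the limit $\Phi(x)=\lim_{t\nearrow0}(x,t)$ exists in $Z$ and lies in $Z_0$. There is a constant $C_x$ such that
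\begin{equation}\label{eq:center}
  W^s(\delta_x,\nu_{\Phi(x);s})\le C_x\sqrt{|s|}\qquad\text{for all }s\in[-1,0).
\end{equation}
Consequently,
\begin{equation}\label{eq:distance}
  d^Z_0(\Phi(x),\Phi(y))=\lim_{s\nearrow0}d_s(x,y)\qquad\text{for all }x,y\in X^\circ.
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates $\zeta$ centered at $x$. Choose a smooth function $\phi$ on $X$ that equals $|\zeta|^2$ near $x$, is positive on $X\setminus\{x\}$, and is constant outside a compact subset of $X^\circ$. By \eqref{eq:local} and the diameter bound, there is $C_x\ge1$ such that
\[
  d_t(x,\cdot)^2\le C_x\phi,\qquad \Delta_{g_t}\phi\le C_x\qquad\text{on }X\times[-1,0).
\]
Thus $\phi+C_x(t-s)$ is a supersolution of the heat equation. Since $\phi(x)=0$, the maximum principle gives $\int\phi\dd\nu_{(x,t);s}\le C_x(t-s)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:worldline}
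  W^s(\delta_x,\nu_{(x,t);s})\le\Bigl(\int_Xd_s(x,\cdot)^2\dd\nu_{(x,t);s}\Bigr)^{1/2}\le C_x\sqrt{t-s}.
\end{equation}

Taking $\tau=s$ in \eqref{eq:dstar}, we get $d^*((x,t),(x,s))\le C_x\sqrt{t-s}$. Hence $\Phi(x)$ exists and lies in $Z_0$. Letting $t\nearrow0$ in \eqref{eq:worldline} gives \eqref{eq:center}. Finally, the triangle inequality shows that $d_s(x,y)$ and $W^s(\nu_{\Phi(x);s},\nu_{\Phi(y);s})$ differ by at most $(C_x+C_y)\sqrt{|s|}$. This proves \eqref{eq:distance}.
\end{proof}

\section{Identification of the Singular-Time Limit}\label{sec:limit}

\subsection{Gromov--Hausdorff convergence}

\begin{proposition}\label{prop:dense}
Suppose that the finite set $P\subset X^\circ$ satisfies \eqref{eq:net}. Then every point of $Z_0$ lies within $d^Z_0$-distance $\ep$ of $\Phi(P)$.
\end{proposition}

\begin{proof}
Let $z\in Z_0$ and $N=\#P$. For each $s<0$, the covering \eqref{eq:net} gives a point $p\in P$ with $\nu_{z;s}(B_s(p,\ep))\ge1/N$. Since $P$ is finite, a single $p$ has this property for a sequence of times $s\nearrow0$.

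At such a time, apply \eqref{eq:variance} to $f=d_s(p,\cdot)$, whose mean is $\bar f=W^s(\delta_p,\nu_{z;s})$. As $f<\ep$ on a set of measure at least $1/N$,
\[
  \frac1N(\bar f-\ep)_+^2\le\int_X(f-\bar f)^2\dd\nu_{z;s}\le2|s|.
\]
Combining this with \eqref{eq:center}, we obtain
\[
  W^s(\nu_{\Phi(p);s},\nu_{z;s})\le C_p\sqrt{|s|}+\ep+\sqrt{2N|s|}.
\]
Letting $s\nearrow0$ along the sequence gives $d^Z_0(\Phi(p),z)\le\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix $\ep>0$, and take $P$ from Proposition~\ref{prop:net}. Then $P$ is an $\ep$-net of every $(X,d_t)$, and $\Phi(P)$ is an $\ep$-net of $Z_0$ by Proposition~\ref{prop:dense}. Since $\ep$ is arbitrary, $Z_0$ is totally bounded. It is therefore compact by Lemma~\ref{lem:complete}.

Comparing the two nets, we see that the Gromov--Hausdorff distance between $(X,d_t)$ and $(Z_0,d^Z_0)$ is at most
\[
  2\ep+\frac12\max_{p,q\in P}\bigl|d_t(p,q)-d^Z_0(\Phi(p),\Phi(q))\bigr|.
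\]
The maximum runs over finitely many pairs, so it tends to zero by \eqref{eq:distance}. This proves the convergence. Any sequential limit $X_{\GH}$ is then at Gromov--Hausdorff distance zero from $Z_0$. Two compact metric spaces at distance zero are isometric \cite[Theorem~7.3.30]{BBI}, which gives $h$.
\end{proof}

\begin{remark}
The isometry can be made explicit. Let $P_\infty$ be the union of nets chosen for $\ep=1,\frac12,\frac13,\dots$. After passing to a subsequence, $(p,t_j)$ converges to a point $h(\Phi(p))\in X_{\GH}$ for each $p\in P_\infty$. This assignment preserves distances by \eqref{eq:distance}, and has dense domain and dense image. Hence it extends to an isometry from $Z_0$ onto $X_{\GH}$.
\end{remark}

\subsection{The regular part}

The remaining argument follows \cite[Section~2.2]{LZ}, but works directly from the definition of a regular point.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
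The map $\Phi$ was constructed in Lemma~\ref{lem:worldline}. If $\gamma$ joins $x$ to $y$ in $X^\circ$, then $d_t(x,y)$ is at most the $g_t$-length of $\gamma$, which converges to its $g_0$-length. By \eqref{eq:distance}, $\Phi$ is $1$-Lipschitz.

Let $x\in X^\circ$, and let $K\subset X^\circ$ be any compact neighborhood of $x$. By \eqref{eq:local}, there is $r>0$ such that $B_t(x,r)\subset K$ for all $t$ and $|\Rm|\le r^{-2}$ on $K\times[-1,0)$. The curvature radius at $(x,t)$ is thus at least $r$, so $\Phi(x)\in Z_0^{\reg}$. Given $y\in X^\circ\setminus\{x\}$, we may choose $K$ so that $y\notin K$. Then \eqref{eq:distance} gives $d^Z_0(\Phi(x),\Phi(y))\ge r$. Hence $\Phi$ is injective.

It remains to show that every $z\in Z_0^{\reg}$ lies in the image. By definition, there are $r\in(0,\frac12)$ and points $(x_j,t_j)\to z$ with
\[
  |\Rm|\le r^{-2}\qquad\text{on }B_{t_j}(x_j,r)\times[t_j-r^2,t_j].
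\]
Put $s=-r^2/2$. For large $j$ we have $s\in[t_j-r^2,t_j]$, and the flow equation gives a constant $L=L(n)$ such that
\begin{equation}\label{eq:equivalent}
  L^{-2}g_s\le g_t\le L^2g_s
\end{equation}
on $B_{t_j}(x_j,r)\times[s,t_j]$. A curve from $x_j$ of $g_s$-length less than $r/L$ therefore cannot leave $B_{t_j}(x_j,r)$. In other words, $B_s(x_j,r/L)\subset B_{t_j}(x_j,r)$.

Pass to a subsequence with $x_j\to x$ in $X$, and let $U=B_s(x,r/(2L))$. Then $U\subset B_{t_j}(x_j,r)$ for large $j$. Since $t_j\to0$, the bounds \eqref{eq:equivalent} hold on all of $U\times[s,0)$. For every irreducible subvariety $V$ of dimension $k\ge1$ through $x$, it follows that
\[
  \int_V\alpha^k=\lim_{t\nearrow0}\int_V\omega_t^k\ge L^{-2k}\int_{V\cap U}\omega_s^k>0.
\]
Thus $x\in X^\circ$. Finally, \eqref{eq:dstar} with $\tau=t_j$ and \eqref{eq:equivalent} give, for large $j$,
\[
  d^*\bigl((x_j,t_j),(x,t_j)\bigr)\le d_{t_j}(x_j,x)\le L\,d_s(x_j,x)\longrightarrow0.
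\]
Therefore $z=\lim_j(x,t_j)=\Phi(x)$.
\end{proof}

\end{document}
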